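\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ol}{\overline}
\newcommand{\N}[3]{\mathcal N_{#1}(#2,#3)}
\newcommand{\Zp}{\mathbb Z_{(p)}}

\numberwithin{equation}{section}

\title[Nekrashevych algebras of arbitrary self-similar groups]{Simplicity and characteristic for Nekrashevych algebras of arbitrary self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Nekrashevych algebra of a self-similar group can be simple over one field and non-simple over another. Steinberg and Szak\'acs proved that the algebra of a contracting group is either never simple, or simple outside of finitely many positive characteristics. They left open whether contraction is needed.

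We show that it is not, and we determine exactly which sets of characteristics occur. For any self-similar group over $d$ letters, either the algebra is simple over no field, or simplicity fails only in characteristics $p$ with $0<p\leq d$, each of which is the order of an element of the group. Conversely, every set of primes not exceeding $d$ arises from a contracting, self-replicating group over $d$ letters. We also characterize simplicity in terms of finite subgroups, for every self-similar group over a finite alphabet and every field. Over an infinite alphabet the link with torsion is lost: free groups realize every non-empty set of primes.
\end{abstract}

\maketitle

\section{Introduction}
A self-similar group is a group of automorphisms of a regular rooted tree that contains, along with each element, the automorphisms which that element induces on the subtrees. The best understood examples are the contracting groups, such as the Grigorchuk group, whose action deep in the tree is governed by a finite set called the nucleus~\cite{selfsimilar}. Contraction is a strong restriction, however. A general self-similar group need not be finitely generated, its elements need not be finite state, and it can be the full automorphism group of the tree.

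Nekrashevych attached to each self-similar group $G$ over a finite alphabet $X$ a $C^\ast$-algebra~\cite{Nekcstar} and, later, an algebra $\N KGX$ over any field $K$~\cite{Nekrashevychgpd}. The latter is the Steinberg algebra of a minimal and effective ample groupoid. This groupoid is often not Hausdorff, and then simplicity can depend on the field. For instance, the algebra of the Grigorchuk group is simple exactly when the characteristic is not $2$~\cite{Nekrashevychgpd,nonhausdorffsimple}. Steinberg and Szak\'acs showed in~\cite{simplicity} that simplicity of a Steinberg algebra depends only on the characteristic, that simplicity over some field implies simplicity in characteristic $0$, and that for general ample groupoids there are no other implications.

Their main theorem on Nekrashevych algebras~\cite[Theorem~5.21]{contracting} says that more is true for a contracting group: the algebra is either simple over no field, or simple in all but finitely many positive characteristics, and the answer can be computed from the nucleus. The proof reduces simplicity to comparing the ranks of two integer matrices. Immediately after that theorem they raise the question of whether a non-contracting group over a finite alphabet can have an algebra that is simple in characteristic $0$ and non-simple in infinitely many positive characteristics.

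The contracting case has since been refined by Gardella, Nekrashevych, Steinberg and Vdovina~\cite{GNSV}. They proved that the complex algebra is simple if and only if the $C^\ast$-algebra is, and that non-simplicity is detected on finite subgroups of the nucleus. For contracting groups, this already ties the exceptional primes to torsion. Aakre~\cite{Aakre} extended these results to contracting self-similar groupoids. Beyond the contracting case, Aakre and Szak\'acs~\cite{Katsura} characterized simplicity for the self-similar bundles of cyclic groups that underlie Katsura algebras, where the field turns out to be irrelevant. For general \'etale groupoids, Brix, Gonzales, Hume and Li~\cite{BGHL} and Hume~\cite[Theorem~F]{Hume} expressed the vanishing of the algebraic singular ideal by linear conditions. These form infinite systems, and so they do not by themselves limit the set of exceptional primes. Finite subgroups of isotropy groups appear in the $C^\ast$-algebraic criteria of Hume's recent preprint~\cite{Hume2}, which concerns complex coefficients and is not used here.

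In this paper we remove the contraction hypothesis from the dichotomy of Steinberg and Szak\'acs, and we replace finiteness by an optimal bound. Let $G$ be any self-similar group over a finite alphabet $X$, and suppose that $\N KGX$ is simple over some field. We prove that it is then simple over every field of characteristic $0$, and over every field of characteristic $p$ such that $G$ has no element of order $p$ (Theorem~\ref{t:main}). In particular, it is simple in every characteristic $p>|X|$, which answers their question in the negative. Nothing more can be said in terms of $|X|$: every set of primes not exceeding $|X|$ is the exceptional set of a contracting, self-replicating group over $X$ (Theorem~\ref{t:realize}). In the examples of~\cite{contracting}, the size of the alphabet is the product of the prescribed primes. Here it can be the largest of them.

We also obtain a necessary and sufficient condition for simplicity that holds for all $G$ and all fields, including those of small characteristic (Theorem~\ref{t:criterion}). It asks that the sums of the elements of certain finite subgroups generate $KG$ as a right ideal. For torsion-free groups it becomes a condition on fixed points that does not involve the field. Since an arbitrary self-similar group is not given by finite data, we make no algorithmic claims. Finally, we show that a finite alphabet is needed even for the link between exceptional primes and torsion (Theorem~\ref{t:infinite}).

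Our approach goes through permutation modules. As in~\cite{BGHL,Hume}, simplicity is equivalent to the faithfulness of certain permutation modules over groups of germs. The alphabet enters through a single observation: if a finitely generated group of tree automorphisms moves a point, then the stabilizer of that point lies in a proper subgroup of index at most $|X|$. Such a subgroup omits one of the generators, and this allows an induction on the number of generators. The induction passes through subgroups of infinite index. To return from these to the whole group we use the $\Delta$-methods of the theory of group rings~\cite{Passman}, along with an elimination argument going back to Martindale~\cite{Martindale}. The only primes that ever need to be inverted divide the orders of finite subgroups.

The paper is organized as follows. Section~\ref{s:ssg} recalls what we need about self-similar groups and their algebras. Section~\ref{s:group.algebras} contains preliminary results on group algebras, which are used in Section~\ref{s:perm} to characterize faithfulness for a class of permutation modules. The results on simplicity are deduced in Section~\ref{s:simple}. Section~\ref{s:ex} presents the examples showing that they are sharp.

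\section{Self-similar groups and Nekrashevych algebras}\label{s:ssg}
Except in Section~\ref{ss:infinite}, $X$ is a finite alphabet with $|X|\geq 2$. We write $X^\ast$ and $X^\omega$ for the sets of finite and of right infinite words. A \emph{self-similar group} over $X$ is a group $G$ acting faithfully on $X^\ast$, preserving lengths, such that for all $g\in G$ and $w\in X^\ast$ there is a \emph{section} $g|_w\in G$ satisfying $g(wv)=g(w)g|_w(v)$ for all $v\in X^\ast$. The action extends to $X^\omega$, and $(gh)|_w=g|_{h(w)}h|_w$.

The group is \emph{contracting} if some finite subset contains, for each $g\in G$, the sections of $g$ at all sufficiently long words. The least such subset is the \emph{nucleus}. The group is \emph{self-replicating} if it is transitive on each $X^n$ and $g\mapsto g|_x$ maps the stabilizer of $x$ onto $G$ for each $x\in X$. See~\cite{selfsimilar} for background.

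Stabilizers are denoted by subscripts. For $w\in X^\ast$, the map $g\mapsto g|_w$ is a homomorphism $G_w\to G$. We write $a\mapsto a|_w$ for its linear extension $KG_w\to KG$, and $E|_w$ for the image of a set $E\subseteq G_w$.

\begin{Lem}\label{l:torsion}
If $G$ has an element of prime order $p$, then $p$ divides the order of the permutation group induced by $G$ on $X$. In particular, $p\leq |X|$.
\end{Lem}
\begin{proof}
Let $g$ have order $p$ and let $wx$, with $x\in X$, be a shortest word moved by $g$. Then $g\in G_w$, and so $(g|_w)^p=1$, while $g|_w$ moves $x$.
\end{proof}

The \emph{Nekrashevych algebra} $\N KGX$ over a field $K$ is obtained from $KG$ by adjoining generators $x,x^\ast$, for $x\in X$, subject to the relations
\[gx=g(x)g|_x,\qquad y^\ast x=\delta_{x,y},\qquad \sum_{x\in X}xx^\ast=1\qquad (g\in G,\ x,y\in X).\]
Its simplicity can be tested inside $KG$, as follows. The formal products $uh$, with $u\in X^\ast$ and $h\in G$, form a monoid $X^\ast G$ in which $gw=g(w)g|_w$. Thus $gw=hw$ if and only if $g$ and $h$ agree on $wX^\omega$. An element $a\in KG$ is \emph{tight} if every infinite word has a prefix $w$ with $aw=0$ in the monoid algebra $K[X^\ast G]$. It is \emph{singular} if it acts as zero on the vector space $KX^\omega$ with basis $X^\omega$. Notice that if $a\in KG_w$, then $a|_w$ is singular if and only if $a$ annihilates every point of $wX^\omega$.

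The following statement combines Proposition~5.1, Theorems~5.2 and~5.3, Proposition~5.6 and Corollary~5.8 of~\cite{contracting}.

\begin{Thm}[Steinberg and Szak\'acs]\label{t:SS}
Let $G$ be a self-similar group over a finite alphabet $X$. Then $\N KGX$ is simple if and only if every singular element of $KG$ is tight. If $G$ is contracting, then it is enough to consider singular elements supported on the nucleus.
\end{Thm}

\section{Group algebras}\label{s:group.algebras}
In this section $\Gamma$ is an arbitrary group and $K$ is a field. Let $\Delta=\Delta(\Gamma)$ be the normal subgroup of elements whose centralizer has finite index. Let $\theta\colon K\Gamma\to K\Delta$ be the linear map that fixes $\Delta$ and sends $\Gamma\setminus\Delta$ to $0$. We shall use three classical facts.
\begin{itemize}
\item[(F1)] No group is a finite union of cosets of subgroups of infinite index~\cite{Neumann}.
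\item[(F2)] Any finite set of elements of $\Delta$ of finite order lies in a finite normal subgroup of $\Gamma$ (Dietzmann's lemma,~\cite[14.5.7]{Robinson}).
\item[(F3)] If $N$ is a finite group, then $KN$ is a Frobenius algebra. Hence $\ell(r(A))=A$ for each left ideal $A$ and $r(\ell(W))=W$ for each right ideal $W$, where $\ell$ and $r$ denote left and right annihilators in $KN$~\cite[\S\S15--16]{Lam}.
\end{itemize}
Ideals are two-sided unless we say otherwise.

\subsection{Negligible elements}
Call a set $D\subseteq K\Gamma$ \emph{dense} if $Dc=0$ implies $c=0$ for $c\in K\Gamma$. A product of two dense sets is dense. If $D\subseteq KF$ for a subgroup $F$, then density in $KF$ and in $K\Gamma$ are equivalent, because $K\Gamma$ is a free left $KF$-module.

Let $I$ be an ideal of $K\Gamma$. We say that $a\in K\Gamma$ is \emph{negligible modulo $I$} if
\[D_C(a)=\{\delta\in KC:\delta a\in I\}\]
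is dense for every subgroup $C$ of finite index in $\Gamma$. Since $D_C(a)$ shrinks with $C$, it suffices to check this for normal subgroups $C$ lying in a given subgroup of finite index. If $C$ centralizes $\supp a$, then $D_C(a)$ is an ideal of $KC$.

Elements of $I$ are negligible, and if $I=0$, then only $0$ is negligible. If $F\leq \Gamma$ and $a\in KF$ is negligible modulo $I\cap KF$, then $a$ is negligible modulo $I$, since $C\cap F$ has finite index in $F$.

\begin{Lem}\label{l:ideal}
If $N$ is a finite normal subgroup of $\Gamma$, then the elements of $KN$ that are negligible modulo $I$ form an ideal of $KN$.
\end{Lem}
\begin{proof}
Let $C$ have finite index and centralize $N$. For $a,b\in KN$, the set $D_C(a+b)$ contains $D_C(a)D_C(b)$, and the sets $D_C(ab)$ and $D_C(ba)$ contain $D_C(a)$.
\end{proof}

The next lemma is a standard form of the $\Delta$-method; cf.~\cite[Chapter~4]{Passman}.

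\begin{Lem}\label{l:delta}
Let $C\leq \Gamma$ have finite index and let $s_0,\ldots,s_k\in \Gamma$ lie in distinct cosets of $\Delta$. If $c_0,\ldots,c_k\in K\Gamma$ satisfy $\sum_j s_jxc_j=0$ for all $x\in C$, then every $c_j$ is zero.
\end{Lem}
\begin{proof}
Suppose that $g\in\supp c_i$. For each $x\in C$ the term $s_ixg$ must cancel, and so $x^{-1}(s_j^{-1}s_i)x=hg^{-1}$ for some $j\neq i$ and $h\in \supp c_j$. For fixed $j$ and $h$, the solutions $x$ lie in one coset of the centralizer of $s_j^{-1}s_i$, which has infinite index. Thus finitely many cosets of subgroups of infinite index cover $C$, and finitely many translates of these cover $\Gamma$. This contradicts (F1).
\end{proof}

The following proposition will let us pass from a subgroup of infinite index to the whole group. Its proof adapts the elimination argument of Martindale~\cite{Martindale}; compare Formanek's work on quotient rings of group algebras~\cite{Formanek}. We do not assume that $K\Gamma$ is semiprime.

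\begin{Prop}\label{p:theta}
If $a\in K\Gamma$ is negligible modulo $I$, then so is $\theta(a)$.
\end{Prop}
\begin{proof}
Write $a=\sum_{j=0}^ks_ja_j$, where $a_j\in K\Delta$, the $s_j$ lie in distinct cosets of $\Delta$, and $s_0=1$. Then $a_0=\theta(a)$. Let $C$ be a normal subgroup of finite index centralizing the supports of all the $a_j$. We must show that $D_C(a_0)$ is dense.

For $0\leq m\leq k$, let $U_m$ be the space of tuples $u=(u_0,\ldots,u_m)$ such that $u_j$ is supported on $Cs_j=s_jC$ and $\sum_{j\leq m}u_ja_j\in I$. As $KC$ commutes with the $a_j$, the space $U_m$ is closed under coordinatewise multiplication by $KC$ on either side. We prove the following assertion by downward induction on $m$.
\begin{itemize}
\item[$(\ast_m)$] If $c_0,\ldots,c_m\in K\Gamma$ satisfy $\sum_{j\leq m}u_jc_j=0$ for all $u\in U_m$, then every $c_j$ is zero.
\end{itemize}

The space $U_k$ contains $(\delta s_0x,\ldots,\delta s_kx)$ for all $\delta\in D_C(a)$ and $x\in C$. Since $D_C(a)$ is dense, the hypothesis of $(\ast_k)$ gives $\sum_js_jxc_j=0$ for all $x\in C$. So $(\ast_k)$ follows from Lemma~\ref{l:delta}.

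Assume $(\ast_m)$ with $m\geq 1$, and let $c_0,\ldots,c_{m-1}$ satisfy the hypothesis of $(\ast_{m-1})$. If $u,v\in U_m$, then $s_m^{-1}v_m$ and $u_ms_m^{-1}$ belong to $KC$. Hence $u(s_m^{-1}v_m)-(u_ms_m^{-1})v$ belongs to $U_m$. Its last coordinate is zero, and so its other coordinates form an element of $U_{m-1}$. Therefore,
\[\sum_{j<m}u_j\bigl(s_m^{-1}v_mc_j\bigr)-u_m\Bigl(s_m^{-1}\sum_{j<m}v_jc_j\Bigr)=0.\]
Fixing $v$ and letting $u$ vary, we conclude from $(\ast_m)$ that $v_mc_j=0$ for all $j<m$. This holds for every $v\in U_m$, and so $(\ast_m)$, applied to $(0,\ldots,0,c_j)$, yields $c_j=0$. This completes the induction. Finally, $U_0=D_C(a_0)$, and $(\ast_0)$ says that this set is dense.
\end{proof}

\subsection{Idempotents in finite group algebras}
We write $\Zp$ for the ring of rational numbers with denominator prime to $p$. The next lemma is a form of the familiar fact that a finite group has the same representation theory in characteristic $0$ as in characteristics not dividing its order.

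\begin{Lem}\label{l:integral}
Let $N$ be a finite group, $p$ a prime not dividing $|N|$, and $R=\Zp$.
\begin{enumerate}
\item Each ideal of $\mathbb QN$ is generated by a unique central idempotent, which lies in $RN$.
\item If $f_1,\ldots,f_m\in RN$ are idempotents and the set $\{f_1,\ldots,f_m\}$ is closed under conjugation by $N$, then $\bigl(\sum_if_i\mathbb QN\bigr)\cap RN=\sum_if_iRN$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Maschke's theorem, an ideal is generated by a unique central idempotent $e$. This is a sum of idempotents $\frac{\chi(1)}{|N|}\sum_g\chi(g^{-1})g$ with $\chi$ an irreducible complex character. So the coefficients of $|N|e$ are rational algebraic integers, proving (1).

For (2), note that $J=\sum_if_iRN$ is an ideal of $RN$. By (1), $\mathbb QJ=e\mathbb QN$ for a central idempotent $e\in RN$, and we must show that $J=eRN$. Use bars for reduction modulo $p$. As $\mathbb F_pN$ is semisimple, $\ol J$ is the annihilator of a central idempotent of $\mathbb F_pN$. That idempotent is a linear combination of class sums, and so it has the form $\ol z$ with $z$ central in $RN$.

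We have $zf_i\in pRN$, and hence $z^nf_i=(zf_i)^n\in p^nRN$. Thus $z^nJ\subseteq p^nRN$ for all $n\geq 1$. Choose $n\geq 0$ with $p^ne\in J$. Then $z^{n+1}p^ne\in p^{n+1}RN$, whence $\ol z\,\ol e=0$, that is, $e\in J+pRN$. Multiplying by $e$ gives $eRN=J+p\,eRN$, and so $J=eRN$ by Nakayama's lemma.
\end{proof}

\section{Faithfulness of permutation modules}\label{s:perm}
Let $\Omega$ be a $\Gamma$-set. The permutation module $K\Omega$ is \emph{faithful} if its annihilator in $K\Gamma$ is zero. For a finite subgroup $Q\leq\Gamma$, put $\sigma_Q=\sum_{q\in Q}q$. Given a finite set $E\subseteq \Gamma$, let $\mathcal Q(E,\Omega)$ consist of those subgroups $\langle E\cap\Gamma_\alpha\rangle$, with $\alpha\in\Omega$, that are finite. For a commutative ring $R$, define the right ideal
\[M_R(\Gamma,E,\Omega)=\sum_{Q\in\mathcal Q(E,\Omega)}\sigma_Q\,R\Gamma\]
of $R\Gamma$. An empty sum is zero.

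\begin{Lem}\label{l:easy}
Suppose that $a\in K\Gamma$ annihilates $K\Omega$, and that the finite set $E$ contains $h^{-1}g$ for all $g,h\in\supp a$. Then $a\,M_K(\Gamma,E,\Omega)=0$.
\end{Lem}
\begin{proof}
Let $Q=\langle E\cap \Gamma_\alpha\rangle$ be finite. For $g,h\in\supp a$, we have $g\alpha=h\alpha$ if and only if $gQ=hQ$. So $a\alpha=0$ implies $a\sigma_Q=0$.
\end{proof}

Hence $K\Omega$ is faithful if all of these right ideals contain $1$. We shall prove the converse for the following class of actions. Call $\Omega$ \emph{finitely branching} if each finitely generated subgroup $F\leq\Gamma$ has a finite family $\mathcal H$ of proper subgroups of finite index such that, for every $\alpha\in\Omega$, either $F_\alpha=F$ or $F_\alpha\leq H$ for some $H\in\mathcal H$. This property is inherited by the action of a subgroup on any subset that it leaves invariant.

\begin{Prop}\label{p:key}
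Let $\Omega$ be a finitely branching $\Gamma$-set, $I$ the annihilator of $K\Omega$ in $K\Gamma$, and $E\subseteq\Gamma$ a finite set. Assume that either
\begin{enumerate}
\item[(a)] $R=K$; or
\item[(b)] $K=\mathbb Q$ and $R=\Zp$, where $\Gamma$ has no element of order $p$.
\end{enumerate}
Then $\Gamma$ has a finite normal subgroup $N$ with the following property. If $A$ is the ideal of $KN$ consisting of the elements negligible modulo $I$, then every $c\in R\Gamma$ with $Ac=0$ belongs to $M_R(\Gamma,E,\Omega)$.
\end{Prop}
\begin{proof}
Call such an $N$ \emph{adequate} for $(\Gamma,E,\Omega)$. A finite normal subgroup containing an adequate one is again adequate. We argue by induction on $|E|$, for all $\Gamma$ and $\Omega$ at once. (When $E=\emptyset$, the family $\mathcal H$ below is empty and the inductive hypothesis is not invoked.) Put $M=M_R(\Gamma,E,\Omega)$.

\smallskip
\emph{Step 1: $\Gamma=\langle E\rangle$ and the action is trivial.}
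If $\Omega$ is empty, then $1\in I$. If $\Gamma$ is infinite, then each subgroup $C$ of finite index is infinite, and so the subset $\{x-1:x\in C\}$ of $I$ is dense. In both cases $1$ is negligible, and the trivial subgroup is adequate. Otherwise $\Gamma$ is finite and belongs to $\mathcal Q(E,\Omega)$. Taking $N=\Gamma$, we have $g-1\in A$ for all $g\in \Gamma$, and so $Ac=0$ forces $c\in R\sigma_\Gamma\subseteq M$.

\smallskip
\emph{Step 2: $\Gamma=\langle E\rangle$.}
Choose $\mathcal H$ for $F=\Gamma$ as in the definition of a finitely branching action. We may enlarge it so that it is closed under conjugation. Put
\[\Omega_H=\{\alpha\in\Omega:\Gamma_\alpha\leq H\}\quad (H\in\mathcal H),\qquad \Omega_\Gamma=\{\alpha\in\Omega:\Gamma_\alpha=\Gamma\},\]
and let $\mathcal H^+=\mathcal H\cup\{\Gamma\}$. The sets $\Omega_H$ with $H\in \mathcal H^+$ cover $\Omega$, and $g\Omega_H=\Omega_{gHg^{-1}}$ for $g\in\Gamma$. In particular, $\Omega_H$ is an $H$-set. Let $I_H$ be the annihilator of $K\Omega_H$ in $KH$. Since $H_\alpha=\Gamma_\alpha$ for $\alpha\in\Omega_H$, we have
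\[M_R(H,E\cap H,\Omega_H)\subseteq M.\]

If $H\in\mathcal H$, then $|E\cap H|<|E|$ because $E$ generates $\Gamma$. By induction, and by Step~1 when $H=\Gamma$, each triple $(H,E\cap H,\Omega_H)$ with $H\in\mathcal H^+$ has an adequate subgroup. This subgroup is centralized by a subgroup of finite index in $H$, and so it lies in $\Delta(\Gamma)$. By (F2), there is a finite normal subgroup $N$ of $\Gamma$ containing all of them. Then $N\cap H$ is adequate for $(H,E\cap H,\Omega_H)$ for every $H\in\mathcal H^+$. We show that $N$ is adequate for $(\Gamma,E,\Omega)$.

Let $A_H$ be the ideal of $K[N\cap H]$ consisting of the elements negligible modulo $I_H$ (Lemma~\ref{l:ideal}). Let $W_H$ be its right annihilator in $K[N\cap H]$, which is also an ideal. By adequacy,
\begin{equation}\label{eq:WH}
W_H\cap R\Gamma\subseteq M.
\end{equation}
Consider the right ideal $W=\sum_{H\in\mathcal H^+}W_HKN$ of $KN$.

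We claim that $\ell(W)\subseteq A$. Let $a\in KN$ satisfy $aW=0$. For $H\in\mathcal H^+$, write $a=\sum_tta_{H,t}$, where $t$ runs over left coset representatives of $N\cap H$ in $N$ and $a_{H,t}\in K[N\cap H]$. From $aW_H=0$ we get $a_{H,t}W_H=0$, and so $a_{H,t}\in A_H$ by (F3). Let $C$ be a subgroup of finite index in $\Gamma$ that centralizes $N$ and lies in every $H\in\mathcal H^+$. Each of the finitely many sets
\[\{\delta\in KC:\delta a_{H,t}\in I_H\}\]
is a dense ideal of $KC$. Their intersection $D$ contains their product, and hence is dense. If $\delta\in D$, then $\delta a=\sum_tt\delta a_{H,t}$ annihilates $\Omega_H$ for every $H\in\mathcal H^+$. Thus $\delta a\in I$. It follows that $a$ is negligible modulo $I$, which proves the claim.

By the claim and (F3), we have $r(A)\subseteq r(\ell(W))=W$. Suppose now that $c\in R\Gamma$ and $Ac=0$. Write $c=\sum_sc_ss$, where $s$ runs over coset representatives of $N$ in $\Gamma$ and $c_s\in RN$. Then $Ac_s=0$, and so $c_s\in W\cap RN$. It therefore suffices to prove that $W\cap RN\subseteq M$.

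In case (a), this is immediate from \eqref{eq:WH}. In case (b), $p$ does not divide $|N|$. By Lemma~\ref{l:integral}(1), $W_H$ is generated by a central idempotent $f_H$ of $\mathbb Q[N\cap H]$ with coefficients in $R$, and $f_H\in M$ by \eqref{eq:WH}. Conjugation by $g\in N$ carries $H$, $I_H$ and $N\cap H$ to the corresponding objects for $gHg^{-1}$. These objects determine $f_H$, and so $gf_Hg^{-1}=f_{gHg^{-1}}$. Lemma~\ref{l:integral}(2) now gives $W\cap RN=\sum_Hf_HRN\subseteq M$.

\smallskip
\emph{Step 3: the general case.}
Let $F=\langle E\rangle$. By Step~2, there is a finite normal subgroup $N_0$ of $F$ that is adequate for $(F,E,\Omega)$. Let $A_0$ be the ideal of $KN_0$ consisting of the elements negligible modulo $I\cap KF$. These are also negligible modulo $I$. Using (F2), choose a finite normal subgroup $N$ of $\Gamma$ containing $N_0\cap\Delta$, where $\Delta=\Delta(\Gamma)$. For $a\in A_0$, we have
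\[a=\sum_tt\,\theta(t^{-1}a),\]
where $t$ runs over coset representatives of $N_0\cap\Delta$ in $N_0$. Each $t^{-1}a$ belongs to $A_0$, and so $\theta(t^{-1}a)\in A$ by Proposition~\ref{p:theta}. Consequently, if $c\in R\Gamma$ and $Ac=0$, then $A_0c=0$. Write $c=\sum_sc_ss$, with $c_s\in RF$ and $s$ running over right coset representatives of $F$. Then $A_0c_s=0$, whence $c_s\in M_R(F,E,\Omega)\subseteq M$. Thus $c\in M$, as required.
\end{proof}

\begin{Thm}\label{t:perm}
Let $\Omega$ be a finitely branching $\Gamma$-set and $K$ a field.
\begin{enumerate}
\item $K\Omega$ is faithful if and only if $M_K(\Gamma,E,\Omega)=K\Gamma$ for every finite set $E\subseteq\Gamma$.
\item Faithfulness of $K\Omega$ depends only on the characteristic of $K$, and it implies faithfulness of $\mathbb Q\Omega$.
\item If $\mathbb Q\Omega$ is faithful, $K$ has characteristic $p>0$ and $\Gamma$ has no element of order $p$, then $K\Omega$ is faithful.
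\end{enumerate}
\end{Thm}
\begin{proof}
If $K\Omega$ is faithful, then $A=0$ in Proposition~\ref{p:key}, and we may take $c=1$. So case (a) gives $1\in M_K(\Gamma,E,\Omega)$ for all $E$. The converse in (1) follows from Lemma~\ref{l:easy}.

For (2), expanding coefficients in a basis of $K$ over its prime field $k$ shows that the annihilator of $K\Omega$ is spanned by that of $k\Omega$. A non-zero element annihilating $\mathbb Q\Omega$ can be scaled to have integer coefficients with greatest common divisor $1$. Its image in $K\Gamma$ is then non-zero and annihilates $K\Omega$.

Under the hypotheses of (3), case (b) of Proposition~\ref{p:key} gives $1\in M_{\Zp}(\Gamma,E,\Omega)$ for every finite $E$. Applying the ring homomorphism $\Zp\to K$, we obtain $1\in M_K(\Gamma,E,\Omega)$. So $K\Omega$ is faithful by (1).
\end{proof}

\section{Simplicity of Nekrashevych algebras}\label{s:simple}
Throughout this section, $G$ is an arbitrary self-similar group over the finite alphabet $X$.

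\subsection{Groups of germs}
Fix $\xi\in X^\omega$ and let $w_n$ be its prefix of length $n$. The kernels of the homomorphisms $G_\xi\to G$, $g\mapsto g|_{w_n}$, increase with $n$. The quotient of $G_\xi$ by their union is the \emph{group of germs} $\Gamma(\xi)$. We write $a\mapsto\ol a$ for the projection $KG_\xi\to K\Gamma(\xi)$. As supports are finite,
\begin{equation}\label{eq:germ}
\ol a=0\iff a|_{w_n}=0\text{ for some }n\iff a|_{w_n}=0\text{ for all large }n.
\end{equation}

Fix a non-principal ultrafilter on $\mathbb N$. We say that a property holds for \emph{almost all} $n$ if it holds on a member of the ultrafilter. Let $\Omega(\xi)$ be the set of classes $[\eta_n]$ of sequences in $X^\omega$, where two sequences are identified if they agree for almost all $n$. The formula
\[g[\eta_n]=[g|_{w_n}(\eta_n)]\]
defines an action of $G_\xi$ that factors through $\Gamma(\xi)$. It records the action of $G_\xi$ on sequences $w_n\eta_n$ converging to $\xi$.

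\begin{Lem}\label{l:germs}
The following hold.
\begin{enumerate}
\item The $\Gamma(\xi)$-set $\Omega(\xi)$ is finitely branching.
\item If $a\in KG_\xi$, then $\ol a$ annihilates $K\Omega(\xi)$ if and only if $a|_{w_n}$ is singular for some $n$.
\item If $\Gamma(\xi)$ has an element of prime order $p$, then so does $G$.
\end{enumerate}
\end{Lem}
\begin{proof}
A finitely generated subgroup of $\Gamma(\xi)$ is the image $\ol F$ of a finitely generated subgroup $F\leq G_\xi$. Suppose that $\alpha=[\eta_n]$ is not fixed by $F$. Then $F$ does not fix $w_n\eta_n$ for almost all $n$. For such $n$, let $u_nx_n$, with $x_n\in X$, be the shortest prefix of $w_n\eta_n$ not fixed by $F$. Its $F$-orbit lies in $u_nX$, and so its stabilizer in $F$ is a proper subgroup of index at most $|X|$. Being finitely generated, $F$ has only finitely many such subgroups. Hence one of them, say $H$, is the stabilizer of $u_nx_n$ for almost all $n$. An element of $F_\alpha$ fixes $w_n\eta_n$ for almost all $n$, and so $F_\alpha\leq H$. In particular, $H$ contains the kernel of $F\to\ol F$. Thus $\ol F_\alpha$ lies in $\ol H$, which is one of the finitely many proper subgroups of $\ol F$ of index at most $|X|$. This proves (1).

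For (2), let $\alpha=[\eta_n]$. For almost all $n$, the equivalence relations on $\supp a$ given by $g\alpha=h\alpha$ and by $g|_{w_n}(\eta_n)=h|_{w_n}(\eta_n)$ coincide. So $a\alpha=0$ if and only if $a|_{w_n}$ annihilates $\eta_n$ for almost all $n$. If some $a|_{w_n}$ is singular, then so is $a|_{w_m}$ for all $m\geq n$, and hence $a\alpha=0$ for every $\alpha$. If none is singular, then choosing each $\eta_n$ not annihilated by $a|_{w_n}$ gives $a\alpha\neq 0$.

For (3), if $\ol g$ has order $p$, then $g|_{w_n}\neq 1$ and $(g|_{w_n})^p=1$ for all large $n$.
\end{proof}

The next proposition is a version, for Nekrashevych algebras, of the criteria in~\cite[Theorem~4.2]{BGHL} and~\cite[Theorem~F]{Hume}. We derive it directly from Theorem~\ref{t:SS}.

\begin{Prop}\label{p:local}
The algebra $\N KGX$ is simple if and only if $K\Omega(\xi)$ is a faithful $K\Gamma(\xi)$-module for every $\xi\in X^\omega$.
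\end{Prop}
\begin{proof}
Suppose that $a\in KG_\xi$ and that $\ol a\neq 0$ annihilates $K\Omega(\xi)$. By Lemma~\ref{l:germs}(2), some $b=a|_{w_n}$ is singular. Write $\xi=w_n\xi'$. For each prefix $v$ of $\xi'$, we have $bv=v\,(a|_{w_nv})$, which is non-zero by \eqref{eq:germ}. So $b$ is not tight, and $\N KGX$ is not simple by Theorem~\ref{t:SS}.

Conversely, suppose that $\N KGX$ is not simple. By Theorem~\ref{t:SS}, there are a singular element $a\in KG$ and a word $\xi\in X^\omega$ whose prefixes $w_n$ all satisfy $aw_n\neq 0$. The equivalence relations $gw_n=hw_n$ on $\supp a$ increase with $n$, and so they stabilize. The coefficients of $a$ have non-zero sum on some class of the limiting relation. Multiplying $a$ on the left by the inverse of a member of this class, we may assume that the class contains $1$. It then consists of the elements of $G_\xi\cap \supp a$ with trivial image in $\Gamma(\xi)$.

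Let $b$ be the part of $a$ supported on $G_\xi$. The coefficient of $1$ in $\ol b$ is non-zero. Choose $n$ such that every element of $\supp a\setminus G_\xi$ moves $w_n$. For $\eta\in w_nX^\omega$, the image of $\eta$ under $b$ is the part of its image under $a$ supported on $w_nX^\omega$, and hence is zero. Thus $b|_{w_n}$ is singular, and $\ol b$ annihilates $K\Omega(\xi)$ by Lemma~\ref{l:germs}(2).
\end{proof}

\subsection{A criterion for simplicity}
We first translate Theorem~\ref{t:perm}(1) into a condition on $G$ itself.

\begin{Thm}\label{t:criterion}
Let $G$ be a self-similar group over a finite alphabet $X$ and let $K$ be any field. The following are equivalent:
\begin{enumerate}
\item $\N KGX$ is simple;
\item for every $\xi\in X^\omega$ and every finite set $E\subseteq G_\xi$, there is a prefix $w$ of $\xi$ such that $KG$ is generated as a right ideal by the elements $\sigma_Q$, where $Q$ runs over the finite groups of the form $\langle g\in E|_w: g(\eta)=\eta\rangle$ with $\eta\in X^\omega$.
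\end{enumerate}
\end{Thm}
\begin{proof}
The requirement on $w$ in (2) is that $1\in M_K(G,E|_w,X^\omega)$.

Assume (1), and let $E\subseteq G_\xi$ be finite. By Proposition~\ref{p:local}, Lemma~\ref{l:germs}(1) and Theorem~\ref{t:perm}(1), there is a finite sum $1=\sum_i\sigma_{Q_i}\ol{c_i}$ in $K\Gamma(\xi)$ with $c_i\in KG_\xi$ and $Q_i\in\mathcal Q(\ol E,\Omega(\xi))$. Thus $Q_i$ is the image of $F_i=\langle E_i\rangle$, where $E_i$ is the set of elements of $E$ fixing some point $[\eta_{i,n}]$ of $\Omega(\xi)$.

The kernel of $F_i\to Q_i$ has finite index in $F_i$, and so is finitely generated. It therefore coincides with the kernel of $g\mapsto g|_{w_n}$ on $F_i$ for all large $n$. Let $\tau_i\in KF_i$ be the sum of a set of coset representatives for this kernel. Then $\ol{\tau_i}=\sigma_{Q_i}$, and for large $n$ the group $Q_{i,n}=F_i|_{w_n}$ is finite and $\tau_i|_{w_n}=\sigma_{Q_{i,n}}$. Applying \eqref{eq:germ} to $1-\sum_i\tau_ic_i$, we obtain
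\[1=\sum_i\sigma_{Q_{i,n}}\,(c_i|_{w_n})\]
for all large $n$. For almost all $n$, the set $E_i|_{w_n}$ consists exactly of the elements of $E|_{w_n}$ that fix $\eta_{i,n}$. Any large $n$ for which this holds for every $i$ provides the prefix $w=w_n$ required in (2).

Assume (2), and let $a\in KG_\xi$ be such that $\ol a$ annihilates $K\Omega(\xi)$. Then some $b=a|_{w_n}$ is singular. It is supported on $G_{\xi'}$, where $\xi=w_n\xi'$. Apply (2) to $\xi'$ and $E=\{h^{-1}g:g,h\in\supp b\}$ to get a prefix $v$ of $\xi'$ with $1\in M_K(G,E|_v,X^\omega)$. Since $b|_v$ is singular, Lemma~\ref{l:easy} shows that $a|_{w_nv}=b|_v=0$. Hence $\ol a=0$, and (1) follows from Proposition~\ref{p:local}.
\end{proof}

\subsection{Dependence on the characteristic}
We can now prove our main result.

\begin{Thm}\label{t:main}
Let $G$ be any self-similar group over a finite alphabet $X$. Then either $\N KGX$ is simple over no field, or there is a set $\mathcal P$ of primes such that $\N KGX$ is simple precisely when the characteristic of $K$ does not belong to $\mathcal P$. In the second case, every $p\in\mathcal P$ is the order of an element of $G$ and divides the order of the permutation group induced by $G$ on $X$. In particular, $p\leq|X|$.
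\end{Thm}
\begin{proof}
By Lemma~\ref{l:germs}(1), Theorem~\ref{t:perm} applies to each $\Omega(\xi)$. Proposition~\ref{p:local} and Theorem~\ref{t:perm}(2) show that simplicity depends only on the characteristic. Suppose that the algebra is simple over some field. By the same results, every $\mathbb Q\Omega(\xi)$ is faithful and the algebra is simple in characteristic $0$.

Let $K$ have characteristic $p>0$, where $G$ has no element of order $p$. By Lemma~\ref{l:germs}(3), no $\Gamma(\xi)$ has an element of order $p$. So every $K\Omega(\xi)$ is faithful by Theorem~\ref{t:perm}(3), and $\N KGX$ is simple by Proposition~\ref{p:local}. The remaining assertions follow from Lemma~\ref{l:torsion}.
\end{proof}

For example, the algebra of a self-similar group over two letters is simple over all fields, over no field, or over exactly the fields of characteristic other than $2$. For torsion-free groups we obtain a criterion of the same kind as the one found by Neshveyev and Schwartz~\cite{NS} for $C^\ast$-algebras of groupoids with torsion-free isotropy.

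\begin{Cor}\label{c:torsion.free}
Let $G$ be a torsion-free self-similar group over a finite alphabet $X$ and let $K$ be any field. Then $\N KGX$ fails to be simple if and only if there are $\xi\in X^\omega$ and $g_1,\ldots,g_k\in G_\xi$ whose fixed point sets together cover a neighborhood of $\xi$, although no single one of them does.
\end{Cor}
\begin{proof}
Each $\Gamma(\xi)$ is torsion-free by Lemma~\ref{l:germs}(3). By Theorem~\ref{t:perm}(1), $K\Omega(\xi)$ is not faithful if and only if there are $g_1,\ldots,g_k\in G_\xi$, with all $\ol{g_i}\neq 1$, such that each point of $\Omega(\xi)$ is fixed by some $g_i$. The latter condition holds if the fixed point sets of the $g_i$ cover some $w_nX^\omega$. Otherwise, we can choose for each $n$ a word $w_n\eta_n$ moved by every $g_i$, and then every $g_i$ moves $[\eta_n]$. Now apply Proposition~\ref{p:local}.
\end{proof}

\section{Examples}\label{s:ex}
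In this section we show that the bound in Theorem~\ref{t:main} is the only constraint that the alphabet imposes, and that the alphabet has to be finite.

\subsection{Prescribed primes over a prescribed alphabet}
Our construction is a variation on the multispinal groups of~\cite[Section~7]{contracting}. To keep the alphabet small, we spread the homomorphisms defining the group along long periodic words.

Let $X=\{0,\ldots,d-1\}$ and let $\mathcal P$ be a non-empty set of primes not exceeding $d$. We let $\Sym(X)$ act on words by changing the first letter only. For $p\in\mathcal P$, let $V_p$ be the direct product of two cyclic groups of order $p$. List the homomorphisms $V_p\to\Sym(X)$ whose image is generated by a $p$-cycle as $\varphi_{p,i}$, with $i\in\mathbb Z/m_p\mathbb Z$. We allow repetitions, so as to make the integers $m_p\geq 2$ distinct. The kernels of the $\varphi_{p,i}$ are exactly the $p+1$ subgroups of $V_p$ of order $p$.

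Put $x_{p,0}=1$ and $x_{p,i}=0$ for $i\neq 0$ in $\mathbb Z/m_p\mathbb Z$. The periodic words $\xi_{p,i}=x_{p,i}x_{p,i+1}x_{p,i+2}\cdots$ are distinct for distinct pairs $(p,i)$. For $v\in V_p$, let $v_{p,i}$ be the tree automorphism that fixes each letter and has sections
\[v_{p,i}|_x=\begin{cases}v_{p,i+1},&\text{if } x=x_{p,i},\\ \varphi_{p,i}(v),&\text{otherwise.}\end{cases}\]
Thus $v_{p,i}$ fixes $\xi_{p,i}$. Every other infinite word has the form $uy\eta$, where $u$ is a prefix of $\xi_{p,i}$, $y\in X$ and $uy$ is not a prefix of $\xi_{p,i}$. The image of this word is $uy\,\varphi_{p,i+|u|}(v)(\eta)$. It follows that $v\mapsto v_{p,i}$ is an isomorphism onto a group $V_{p,i}$, and that
\begin{equation}\label{eq:stabilizers}
\parbox{0.8\textwidth}{the stabilizers in $V_{p,i}$ of the points of $X^\omega$ are exactly $V_{p,i}$ and its $p+1$ subgroups of order $p$.}
\end{equation}

Let $H\leq\Sym(X)$ be generated by the images of all the $\varphi_{p,i}$. It contains every $p$-cycle for $p\in\mathcal P$, and so is transitive on $X$. The finite set $\mathcal A=H\cup\bigcup_{p,i}V_{p,i}$ contains $1$ and is closed under inverses and sections. Let $\mathfrak G$ be the self-similar group that it generates.

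\begin{Prop}\label{p:contracting}
The group $\mathfrak G$ is self-replicating and contracting, with nucleus contained in $\mathcal A$.
\end{Prop}
\begin{proof}
Let $\mathfrak G_1$ be the subgroup fixing every letter. If $g\in\mathfrak G_1$ and $h\in H$, then $(h^{-1}gh)|_x=g|_{h(x)}$. Since $H$ is transitive, the group $\mathfrak G_1|_x$ does not depend on $x\in X$. It contains every $V_{p,i+1}$ and every $\varphi_{p,i}(V_p)$, and so it equals $\mathfrak G$. Transitivity on $X^n$ follows by induction on $n$. Hence $\mathfrak G$ is self-replicating.

Choose $n$ such that the $\xi_{p,i}$ have distinct prefixes of length $n$. Let $g,h\in\mathcal A$ and $w\in X^n$, and consider $(gh)|_w=g|_{h(w)}h|_w$. Suppose that neither factor lies in $H$. Then $h\in V_{p,i}$ for some $(p,i)$ such that $w$ is a prefix of $\xi_{p,i}$. Hence $h(w)=w$, and the choice of $n$ forces $g\in V_{p,i}$. So $(gh)|_w\in V_{p,i+n}\subseteq\mathcal A$. If instead one factor lies in $H$, then that factor has trivial sections at all letters, and so $(gh)|_{wx}\in\mathcal A$ for all $x\in X$. In either case, all sections of $gh$ at words of length $n+1$ lie in $\mathcal A$. By induction on $k$, the sections of a product of $k$ elements of $\mathcal A$ at sufficiently long words lie in $\mathcal A$.
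\end{proof}

\begin{Thm}\label{t:realize}
Let $d\geq 2$ and let $\mathcal P$ be a set of primes. The following are equivalent:
\begin{enumerate}
\item some self-similar group over $d$ letters has a Nekrashevych algebra that is simple precisely in the characteristics not belonging to $\mathcal P$;
\item some finitely generated, contracting, self-replicating group over $d$ letters has this property;
\item $p\leq d$ for all $p\in\mathcal P$.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{t:main}. Assume (3). If $\mathcal P$ is empty, take the infinite cyclic group generated by the $d$-ary adding machine. It is contracting and self-replicating. As it acts freely on $X^\omega$, its group algebra has no non-zero singular elements over any field, and Theorem~\ref{t:SS} applies. If $\mathcal P$ is not empty, we show that $\mathfrak G$ has the required property.

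Let $K$ have characteristic $p\in\mathcal P$. Then $\sigma_{V_{p,0}}$ is singular by \eqref{eq:stabilizers}. If $w$ is the prefix of $\xi_{p,0}$ of length $n$, then $\sigma_{V_{p,0}}w=w\sigma_{V_{p,n}}\neq 0$. So $\sigma_{V_{p,0}}$ is not tight, and $\N K{\mathfrak G}X$ is not simple.

Now suppose that the characteristic of $K$ is not in $\mathcal P$. We first show that if $V=V_{p,i}$, then a singular element $b\in KV$ is zero. By \eqref{eq:stabilizers}, we have $b\sigma_V=0$, and $b\sigma_L=0$ for each subgroup $L$ of order $p$. Each non-identity element of $V$ lies in exactly one such $L$, and so
\[\sum_L\sigma_L-\sigma_V=p\cdot 1.\]
Thus $pb=0$, whence $b=0$.

Let $a\in K\mathcal A$ be singular and let $\xi\in X^\omega$. An element $g\in\mathcal A$ has trivial sections at all long prefixes of $\xi$, unless $g\in V_{p,i}$ and $\xi=\xi_{p,i}$ for some $(p,i)$. Hence $\xi$ has a prefix $w$ such that the sections of all elements of $\mathcal A$ at $w$ lie in a single group $V_{p,j}$. Write $aw=\sum_{|u|=|w|}ua_u$ with $a_u\in KV_{p,j}$. Since $a$ annihilates $wX^\omega$, each $a_u$ is singular, and so is zero. Thus $a$ is tight. We conclude from Proposition~\ref{p:contracting} and Theorem~\ref{t:SS} that $\N K{\mathfrak G}X$ is simple.
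\end{proof}

\subsection{Infinite alphabets}\label{ss:infinite}
Self-similar groups over an infinite alphabet $X$ are defined in the same way, but the relation $\sum_xxx^\ast=1$ has no counterpart. The associated algebra has as a basis the elements $ugv^\ast$ with $u,v\in X^\ast$ and $g\in G$. It acts on $KX^\omega$, with $ugv^\ast$ sending $v\eta$ to $ug(\eta)$ and annihilating the words outside of $vX^\omega$. The algebra is simple if and only if this action is faithful~\cite[Remark~5.4]{contracting}.

Arbitrary sets of exceptional primes are known to occur in this setting~\cite[Section~6]{simplicity}. We show that they occur even in the absence of torsion. The following proposition also shows that Theorem~\ref{t:perm}(3) fails for actions that are not finitely branching.

\begin{Prop}\label{p:free}
Let $\mathcal P$ be a non-empty set of primes. There are a free group $F$ and a countable $F$-set $\Omega$ such that $K\Omega$ is faithful precisely when the characteristic of $K$ is not in $\mathcal P$.
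\end{Prop}
\begin{proof}
Take disjoint sets $J_p$ with $|J_p|=4p$, for $p\in\mathcal P$. Let $J$ be their union and let $F$ be free on $\{g_i:i\in J\}$. A \emph{label} is a $p$-element subset of $J_p$ for some $p$. Call a tree with directed, labeled edges \emph{complete} if, at each vertex, the labels of the outgoing edges partition $J$ and so do the labels of the incoming edges. The group $F$ acts on the vertices of a complete tree, with $g_i$ moving each vertex along the outgoing edge whose label contains $i$.

Call a finite path with directed, labeled edges \emph{admissible} if consecutive edges pointing in opposite directions have disjoint labels. Since $p$ divides $|J_p|$, each admissible path extends to a countable complete tree, by repeatedly attaching the missing edges with new endpoints. Choose one such tree for each admissible path, and let $\Omega$ be the disjoint union of their vertex sets. In characteristic $p\in\mathcal P$, the element $\sum_{i\in J_p}g_i$ annihilates $K\Omega$.

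Suppose that the characteristic is not in $\mathcal P$ and that $b\neq0$ annihilates $K\Omega$. Let $g_{i_n}^{\varepsilon_n}\cdots g_{i_1}^{\varepsilon_1}$ be a reduced word of maximal length in $\supp b$, where $\varepsilon_k=\pm1$ and $i_k\in J_{p_k}$. Clearly $n\geq 1$. Choose successively sets $S_k\subseteq J_{p_k}$ of size $p_k+1$ containing $i_k$, such that $S_k$ avoids $S_{k-1}$ if $\varepsilon_{k-1}\neq\varepsilon_k$, and avoids $i_{k+1}$ if $\varepsilon_k\neq\varepsilon_{k+1}$. This is possible: $i_k$ is never excluded, at most $p_k+2$ elements of $J_{p_k}$ are excluded, and $4p_k-(p_k+2)\geq p_k+1$.

For any labels $B_k\subseteq S_k$, the path whose $k$th edge has label $B_k$ and direction $\varepsilon_k$ is admissible. In the corresponding tree, a word of length at most $n$ takes the first vertex of this path to the last if and only if it is $g_{j_n}^{\varepsilon_n}\cdots g_{j_1}^{\varepsilon_1}$ with all $j_k\in B_k$. These words are reduced. So if $\beta(j_1,\ldots,j_n)$ denotes the coefficient of such a word in $b$, then $\beta$ sums to zero on $B_1\times\cdots\times B_n$.

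The indicator functions of the labels contained in $S_k$ add up to $p_k$ times that of $S_k$. As $p_k\neq 0$ in $K$ and $S_k\setminus\{i_k\}$ is a label, their span contains the indicator function of $\{i_k\}$. By multilinearity, $\beta(i_1,\ldots,i_n)=0$. This is a contradiction.
\end{proof}

\begin{Thm}\label{t:infinite}
For every non-empty set $\mathcal P$ of primes, there is a self-similar action of a free group over a countably infinite alphabet whose algebra is simple precisely in the characteristics not belonging to $\mathcal P$.
\end{Thm}
\begin{proof}
Take $F$ and $\Omega$ from Proposition~\ref{p:free} and put $X=\Omega\times\mathbb N$. Let $F$ act on $X$ through the first coordinate, with all sections at letters trivial. This action is faithful because $\mathbb Q\Omega$ is. If $K\Omega$ is not faithful, then a non-zero element of $KF$ annihilates $KX^\omega$, and so the algebra is not simple.

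Suppose that $K\Omega$ is faithful, and let $a=\sum_{u,v}ua_{u,v}v^\ast\neq 0$ with $a_{u,v}\in KF$. Choose $(u,v)$ with $a_{u,v}\neq 0$ and $|v|$ minimal. Choose $n$ such that no letter of $Y=\Omega\times\{n\}$ occurs in any $u'$ or $v'$ with $a_{u',v'}\neq0$. By faithfulness, there are $x,y\in Y$ such that $y$ has a non-zero coefficient $\lambda$ in the image of $x$ under $a_{u,v}$. Fix $\eta\in X^\omega$.

If a term $u'g(v')^\ast$ of $a$ does not annihilate $vx\eta$, then $v'$ is a prefix of $v$, and so $v'=v$. The image is then $u'g(x)\eta$. Comparing the first occurrences of a letter of $Y$, we see that this word equals $uy\eta$ exactly when $u'=u$ and $g(x)=y$. Thus $uy\eta$ has coefficient $\lambda\neq0$ in the image of $vx\eta$ under $a$. The action on $KX^\omega$ is therefore faithful, and the algebra is simple.
\end{proof}

\end{document}
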